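\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\BQH}{BQH}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\gm}{\mathfrak m}
\newcommand{\rG}{\mathrm G}
\newcommand{\rP}{\mathrm P}
\newcommand{\rB}{\mathrm B}

\begin{document}

\title{On the non-semisimple factors of the quantum cohomology of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Perrin and Smirnov, the non-semisimple part of the small quantum cohomology of a coadjoint variety is the Jacobian ring of an ADE-singularity. We determine what replaces the ADE list for arbitrary rational homogeneous spaces. Up to semisimple factors, their small quantum cohomology algebras at non-zero quantum parameters are exactly the finite products of Jacobian rings of isolated hypersurface singularities. We also show that, up to one-dimensional factors, every germ of a generically semisimple $F$-manifold with smooth spectral cover is a germ of the big quantum cohomology of a flag variety.
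\end{abstract}

\maketitle

\section{Introduction}

Let $X=\rG/\rP$ be a rational homogeneous space of a complex simple group, of Picard rank $\rho$. For $q\in(\C^*)^\rho$ let $\QH(X)_q$ be its small quantum cohomology specialised at $q$. This finite dimensional algebra is often not semisimple. For coadjoint varieties Perrin and Smirnov \cite{PS}, extending the type $\mathrm C$ results of \cite{CMMPS}, proved two things.
\begin{enumerate}
\item There is an isomorphism
\begin{equation}\label{eq:PS}
\QH(X)_q\simeq \Jac(f)\times\C^m,
\end{equation}
where $\Jac(f)$ is the Jacobian ring of the ADE-singularity given by the short simple roots of $\rG$. In type $\mathrm A$, where $\rho=2$, this happens for special values of $q$ (see \cite[Theorem 1.4, Proposition 1.8]{PS}).
\item Outside type $\mathrm A$, the big quantum cohomology $\BQH(X)$ is regular and generically semisimple. If it converges, its $F$-manifold germ is the base of the semiuniversal unfolding of $f$ times one-dimensional germs (see \cite[Corollary 1.6, Theorem 8.2]{PS}).
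\end{enumerate}

Regularity, generic semisimplicity and convergence have since been proved for all $\rG/\rP$ by Li, Liu, Yu and Zhang \cite{LLYZ}. Moreover, Chow \cite[Theorem 1.2(4)]{Ch} identified $\QH(X)_q$ with the Jacobian ring of Rietsch's superpotential \cite{Ri}, which is a regular function on a smooth affine variety. So every local factor of $\QH(X)_q$ comes from an isolated hypersurface singularity. These results do not say which singularities appear, or in which combinations. We answer both questions.

\subsection{Statements of results}

The classification is as follows.

\begin{theorem}\label{thm:classification}
For a finite dimensional commutative $\C$-algebra $R$ the following are equivalent:
\begin{enumerate}
\item $R\times\C^m\simeq\QH(\rG/\rP)_q$ for some $\rG/\rP$, some $q\in(\C^*)^\rho$ and some $m\geq0$;
\item $R$ is a product of Jacobian rings of isolated hypersurface singularities.
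\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) is the theorem of Rietsch and Chow just quoted. The converse follows from our main result, which realises \eqref{eq:PS} for arbitrary singularities. Let $\Fl(1,\dots,n;N)$ be the variety of flags of subspaces of dimensions $1,2,\dots,n$ in $\C^N$. For $n\geq2$ its Fano index is
\[
\iota=1\quad\text{if $N-n$ is even},\qquad \iota=2\quad\text{if $N-n$ is odd}.
\]

\begin{theorem}\label{thm:main}
Let $f_1,\dots,f_l$ be isolated hypersurface singularities. There is an integer $n_0$ such that for all $N>n\geq n_0$ there exist $q\in(\C^*)^n$ and $m\geq 0$ with
\[
\QH(\Fl(1,\dots,n;N))_q\simeq\big(\Jac(f_1)\times\dots\times\Jac(f_l)\big)^{\iota}\times\C^m .
\]
\end{theorem}

The exponent $\iota$ cannot be dropped. For $\iota=2$ the grading gives an involution of the spectrum with at most one fixed point.

If we do not require the remaining points to be reduced, the Dynkin type is irrelevant.

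\begin{theorem}\label{thm:types}
Let $f_1,\dots,f_l$ be as above. For every simple group $\rG$ of sufficiently large rank, $\prod_i\Jac(f_i)$ is a direct factor of $\QH(\rG/\rB)_q$ for some $q\in(\C^*)^\rho$.
\end{theorem}

Finally, let $\mathcal M_f$ be the $F$-manifold germ given by the base of a semiuniversal unfolding of $f$. By \cite[Theorems 2.11 and 5.6]{He}, the products of such germs are exactly the generically semisimple germs with smooth spectral cover.

\begin{theorem}\label{thm:F}
Let $N-n$ be even. In Theorem \ref{thm:main} one can choose $q$ so that the $F$-manifold germ of $\BQH(\Fl(1,\dots,n;N))$ at $q$ is isomorphic to $\mathcal M_{f_1}\times\dots\times\mathcal M_{f_l}\times(\mathcal M_{\mathrm A_1})^m$.
\end{theorem}

Thus, apart from the number of one-dimensional factors, these germs obey no general restriction beyond the regularity conjectured in \cite{PS} and proved in \cite{LLYZ}.

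\begin{remark}
As for the coadjoint variety of type $\mathrm A$, the values of $q$ above are special. Higher Picard rank is necessary, since Picard rank one gives only countably many algebras. We do not estimate $n_0$. Nor do we compute $\QH(\rG/\rP)_q$ for a given pair $(\rG/\rP,q)$, as \cite{PS} does for coadjoint varieties.
\end{remark}

\subsection{Method and earlier work}

Theorem \ref{thm:main} is a universality statement in the spirit of Vakil's Murphy's law \cite{Va}. Following Givental and Kim \cite{GK}, we view the quantum spectrum as a Lagrangian in the phase space of the Toda lattice, where we use Moser's spectral coordinates \cite{Mo}. We also use a degeneration of the spectrum along a fibration of flag varieties. It is an elementary counterpart of the results of Leung and Li \cite{LL} and of Iritani and Koto \cite{IK}.

The main new point is that the divisor classes of a long flag variety, viewed as functions of the equivariant parameters, span all jets of a given order. This holds even on two sheets of the spectrum at once. The statement for one sheet lets us create a given singularity in equivariant quantum cohomology, and the equivariant parameters are then imitated by roots of unity. The statement for two sheets lets us remove all the other non-reduced points.

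\subsection{Structure of the paper}

Section \ref{sec:prelim} collects facts on Lagrangian germs and the quantum spectrum. Sections \ref{sec:jets} and \ref{sec:pairs} prove the statements for one and two sheets. Theorems \ref{thm:main}, \ref{thm:types} and \ref{thm:F} are proved in Sections \ref{sec:A}, \ref{sec:BCD} and \ref{sec:F} respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lagrangian germs}

We refer to \cite[\S\S 6, 8, 19]{AGV} for finite determinacy, versal unfoldings and generating families. Singularities are considered up to stable right equivalence and additive constants.

Let $Q_n=(\C^*)^n$, and write the Liouville form of $T^*Q_n$ as $\sum p_j\,d\log q_j$. Let $L\subset T^*Q_n$ be a Lagrangian submanifold and $z\in L$ a point which is isolated in its fibre over $Q_n$. Near $z$ there is a \textsf{generating family} $\Phi(x,q)$. This means that the functions $\partial\Phi/\partial x_i$ have independent differentials, and $L$ is the image of their zero locus under $p_j=q_j\partial\Phi/\partial q_j$.

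The singularity $f=\Phi(\cdot,q(z))$ does not depend on the choice of $\Phi$, and we call it the \textsf{type} of $z$. The local ring $\cO_z$ of the fibre at $z$ is $\Jac(f)$. We call $z$ \textsf{\'etale} if $\cO_z=\C$. We call it \textsf{versal} if $1,p_1,\dots,p_n$ span $\cO_z$ as a vector space.

Suppose that we fix some of the $q_j$, and that the resulting slice of $L$ is smooth of the expected dimension. Then the restriction of $\Phi$ is a generating family of the slice. So a versal point of type $f$ of the slice is a versal point of type $f$ of $L$.

\begin{lemma}\label{lem:versal}
Let $z\in L$ be versal of type $f$.
\begin{enumerate}
\item If $L_\varepsilon$ is a holomorphic family of Lagrangian submanifolds with $L_0=L$, then for small $\varepsilon$ there are versal points $z_\varepsilon\in L_\varepsilon$ of type $f$ with $z_\varepsilon\to z$.
\item There is a smooth germ $\Sigma\subset Q_n$ at $q(z)$, over each point of which the germ $(L,z)$ has exactly one point, versal of type $f$. The conormal space of $\Sigma$ at $q(z)$ consists of the covectors $\sum\lambda(p_j)\,d\log q_j$ with $\lambda\in\cO_z^\vee$ and $\lambda(1)=0$.
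\end{enumerate}
\end{lemma}

\begin{proof}
The $L_\varepsilon$ have generating families depending holomorphically on $\varepsilon$. Up to adding a function of $(q,\varepsilon)$, these are induced from the semiuniversal unfolding of $f$ by a map $\kappa(q,\varepsilon)$ to $\Jac(f)/\C$. The differential of $\kappa$ sends $q_j\partial/\partial q_j$ to the class of $p_j$, so $\kappa$ is a submersion in $q$. Both claims follow by considering $\kappa^{-1}(0)$.
\end{proof}

The next lemma reduces our theorems to the case of one singularity.

\begin{lemma}\label{lem:multi}
Given $f_1,\dots,f_l$, there is a singularity $g$ with the following property. If $z\in L$ is versal of type $g$, then the germ $(L,z)$ has arbitrarily close fibres which consist of \'etale points and of $l$ points of types $\kappa f_1,\dots,\kappa f_l$, for some $\kappa\in\C^*$.
\end{lemma}

\begin{proof}
We may assume that all $f_i$ have $m$ variables and are $D$-determined. Choose distinct points $a_i\in\C^m$, and put $g=x_1^e+\dots+x_m^e$ with $e$ large. Consider the polynomials $p$ of degree less than $e$ such that the $D$-jet of $g+p$ at $a_i$ is that of $f_i(x-a_i)$ for all $i$. They form a non-empty affine space, and their differentials take all values at every point other than the $a_i$. By Sard's theorem, for a general such $p$ all other critical points of $g+p$ are non-degenerate. Now $\varepsilon^e(g+p)(x/\varepsilon)$ is a deformation of $g$ whose critical points tend to $0$. It is induced from any versal unfolding of $g$, which proves the claim with $\kappa=\varepsilon^e$.
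\end{proof}

\subsection{The quantum spectrum}

Define coordinates $h_i$ on $T^*Q_n$ by $p_j=h_1+\dots+h_j$. Define polynomials in $t$ by
\begin{equation}\label{eq:rec}
A_0=1,\qquad A_1=t-h_1,\qquad A_{j+1}=(t-h_{j+1})A_j-q_jA_{j-1}.
\end{equation}
Consecutive ones are coprime, as $q_j\neq0$. For a monic polynomial $E$ of degree $N>n$, let $Z_n(E)\subset T^*Q_n$ be the subscheme given by
\[
E+q_nA_{n-1}\equiv0\pmod{A_n}.
\]
Equivalently, $E=dA_n-q_nA_{n-1}$ for a monic polynomial $d$ of degree $N-n$. We put $Z_n^N=Z_n(t^N)$.

The presentation of the small quantum cohomology of partial flag varieties \cite{AS,CF} says that, after changing the signs of some $q_j$, the fibre of $Z_n^N$ over $q$ is $\Spec\QH(\Fl(1,\dots,n;N))_q$. Under this identification the $p_j$ are the Schubert divisors. The coefficients of a general $E$ play the role of equivariant parameters.

Where $A_n$ has simple roots $y_1,\dots,y_n$, we put $v_i=-q_nA_{n-1}(y_i)$. There the equations of $Z_n(E)$ read $v_i=E(y_i)$.

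\begin{lemma}\label{lem:Z}
Where $A_n$ has simple roots we have
\begin{equation}\label{eq:darboux}
\sum_j dp_j\wedge d\log q_j=\sum_i dy_i\wedge d\log v_i .
\end{equation}
The map $(h,q)\mapsto A_n$ is an open embedding of $Z_n(E)$ into the space of monic polynomials of degree $n$. The variety $Z_n(E)$ is smooth, irreducible and Lagrangian. It is finite and flat of degree $N!/(N-n)!$ over $Q_n$.
\end{lemma}

\begin{proof}
It suffices to check \eqref{eq:darboux} where all $A_j$ have simple roots. At a root $x$ of $A_j$ with $j<n$ we have $q_j=-A_{j+1}(x)/A_{j-1}(x)$, and $p_j$ is the sum of these roots. Hence
\[
\sum_j p_j\,d\log q_j=\sum_i y_i\,d\log v_i+\sum_{j<n}\ \sum_{A_j(x)=A_{j+1}(y)=0}(x-y)\,d\log(x-y).
\]
The last sum is closed, which gives \eqref{eq:darboux}.

Euclid's algorithm applied to $E$ and $A_n$ recovers $(h,q)$. It identifies $Z_n(E)$ with the open set of those $A_n$ for which the remainders have degrees $n-1,\dots,0$. By \eqref{eq:darboux}, $Z_n(E)$ is Lagrangian. Finally, give the $q_j$ degree zero. Then the leading forms of the coefficients of $dA_n-q_nA_{n-1}-E$ are the coefficients of $d\prod(t-h_i)-t^N$. These form a regular sequence with quotient $H^*(\Fl(1,\dots,n;N))$, and the last claim follows.
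\end{proof}

The group $\C^*$ acts on $Z_n^N$ by
\begin{equation}\label{eq:action}
\kappa\cdot(h,q)=(\kappa h,\ \kappa^2q_1,\dots,\kappa^2q_{n-1},\ \kappa^{N-n+1}q_n).
\end{equation}
It takes points of type $f$ to points of type $\kappa f$. The subgroup $\mu_\iota$ preserves each fibre.

Computing resultants with \eqref{eq:rec} gives $\prod v_i=\pm q_1q_2^2\cdots q_n^n$. Hence on $Z_n^N$ we have
\begin{equation}\label{eq:res}
A_n(0)^N=\pm q_1q_2^2\cdots q_n^n .
\end{equation}
In particular $A_n(0)\neq0$, and $\Theta=q_1\cdots q_n/A_n(0)$ is an invertible function on $Z_n^N$.

\subsection{Gluing}

Let $n=j+r<N$ with $j,r\geq1$, and put $M=N-j$. Write $(h',q')$ for the last $r$ coordinates of $h$ and $q$. Let $B_i$ be the polynomials \eqref{eq:rec} formed with $(h',q')$. Let $B_i^\flat$ solve the same recursion with $B_0^\flat=0$ and $B_1^\flat=1$. Then $A_{j+i}=B_iA_j-q_jB_i^\flat A_{j-1}$, so the equation of $Z_n(E)$ becomes
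\begin{equation}\label{eq:split}
E=cA_j-q_jc^\flat A_{j-1},\qquad c=dB_r-q_nB_{r-1},\qquad c^\flat=dB_r^\flat-q_nB_{r-1}^\flat .
\end{equation}
The middle equation says that $(h',q')\in Z_r(c)$. We also have $c^\flat B_r-cB_r^\flat=q'_1\cdots q'_r$. Thus $c^\flat(0)=\Theta(h',q')$ when $c=t^M$.

Let $b\in Z_r^M$ be \'etale and fix $q'=q(b)$. Let $c$ be holomorphic and close to $t^M$ near the roots of $B_r$. Then the congruence $c+q'_rB_{r-1}\equiv0\pmod{B_r}$ has a unique solution $h'=h^b(c)$ close to $h(b)$. For small $u$ this applies to
\[
c_u(t)=u^Mc(t/u),
\]
where $c=t^M(1+O(1/t))$ is any function meromorphic at infinity.

\begin{lemma}\label{lem:glue}
Let $b\in Z_r^M$ be \'etale, and write $\tilde q_j$ for the last coordinate on $Q_j$. Near any point of $Z_j(E)$ there is a holomorphic family of Lagrangian submanifolds $L_u^b\subset T^*Q_j$, carrying a holomorphically varying monic polynomial $c$ of degree $M$, with the following properties.
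\begin{enumerate}
\item We have $L_0^b=Z_j(E)$, and $E=cA_j-\tilde q_jA_{j-1}$ on $L_0^b$.
\item For small $u\neq0$ the formulas
\[
q_j=u^{M-1}\tilde q_j/\Theta(b),\qquad (h',q')=u^{-1}\cdot\big(h^b(c_u),q(b)\big)
\]
identify $L_u^b$ with an open subset of a slice $q'=\mathrm{const}$ of $Z_n(E)$.
\item Suppose that all points $b'$ over $q(b)$ are \'etale. Let $u\to0$, with $q'$ as in (2), while $(q_1,\dots,q_{j-1},u^{1-M}q_j)$ converges in $Q_j$. Then for small $u$ the fibre of $Z_n(E)$ is the disjoint union of the corresponding fibres of the $L_u^{b'}$.
\end{enumerate}
Everything depends holomorphically on $E$ and $b$.
\end{lemma}

\begin{proof}
Substitute the formulas of (2) into \eqref{eq:split}. Then $(h',q')\in Z_r(c)$ and $c^\flat(t)=u^{1-M}(c_u)^\flat(ut)$. The first equation becomes
\[
E=cA_j-\tilde q_j\,\Gamma A_{j-1},\qquad \Gamma=(c_u)^\flat(ut)/\Theta(b).
\]
The coefficients of $\Gamma$ are holomorphic in $(c,u)$, and $\Gamma=1$ for $u=0$. So for $u=0$ these $N$ equations define a smooth complete intersection, which projects isomorphically onto $Z_j(E)$. This gives the family $L_u^b$. It is Lagrangian for $u\neq0$ because it is a slice of a Lagrangian.

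In (3) the pieces are disjoint, since $uh'\to h(b')$. Their total length is $\frac{N!}{M!}\cdot\frac{M!}{(M-r)!}$, which is the degree of $Z_n(E)$.
\end{proof}

By Lemmas \ref{lem:versal} and \ref{lem:glue}, if $Z_j(E)$ has a versal point of type $f$, then so does $Z_n(E)$ for $j<n<N$.

If $x\in Z_j(E)$ is \'etale, then $L_u^b$ has a unique point near $x$ over $q(x)$. We denote the resulting \'etale point of $Z_n(E)$ by $x*_ub$. Its polynomial is $A_n=B_rA_j-q_jB_r^\flat A_{j-1}$. Hence, as $u\to0$, $j$ roots of $A_n$ tend to the roots attached to $x$. The other $r$ roots, multiplied by $u$, tend to the roots attached to $b$.

\section{Jets of divisor classes}\label{sec:jets}

For $c=t^M(1+O(1/t))$ define the \textsf{power sums} $\pi_a(c)$ by
\[
c=t^M\exp\Big(-\sum_{a\geq1}\pi_a(c)\,t^{-a}/a\Big),
\]
and give $\pi_a$ weight $a$. The \textsf{centred} function $\hat c(t)=c(t+\pi_1(c)/M)$ has $\pi_1(\hat c)=0$. The definition of $h^b$ is compatible with translations in $t$. Therefore, for an \'etale point $b\in Z_r^M$,
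\begin{equation}\label{eq:taylor}
u^{-1}h_i^b(c_u)=\frac{\pi_1(c)}M+u^{-1}h_i(b)+\sum_{a\geq2}u^{a-1}H^b_{i,a}(\hat c),
\end{equation}
where $H^b_{i,a}$ is a polynomial of weight $a$ in $\pi_2,\dots,\pi_a$. By implicit differentiation its coefficients are regular functions of $b$.

Let $J_w$ be the quotient of $\C[\pi_2,\dots,\pi_w]$ by the monomials of weight greater than $w$. Put $H_i^b=\sum_{a\leq w}H_{i,a}^b\in J_w/\C$.

\begin{definition}
An \'etale point $b$ is \textsf{$w$-spanning} if $H_1^b,\dots,H_r^b$ span $J_w/\C$. A pair $(b,b')$ of \'etale points of one fibre is \textsf{$w$-spanning} if the elements $(H_i^b,H_i^{b'})$ span $(J_w/\C)^{2}$.
\end{definition}

Both conditions are Zariski open. For $\pi=(\pi_2,\dots,\pi_w)$ and $M\geq w$ put
\[
R_\pi^M=t^M\exp\Big(-\sum_{a=2}^w\pi_at^{-a}/a\Big),
\]
and let $E_\pi$ be its polynomial part. These two functions have the same power sums up to weight $M$. So $H_i^b$ is the class of the Taylor series of either $h_i^b(R_\pi^M)$ or $h_i^b(E_\pi)$.

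Below, $O(u)$ denotes a holomorphic function of $(c,u)$ which vanishes for $u=0$.

\begin{lemma}\label{lem:transfer}
Let $\psi$ be a polynomial of weight at most $w$ in $\pi_2,\dots,\pi_w$. Consider linear combinations of $\pi_1(c),h'_1,\dots,h'_r$ whose coefficients depend only on $u$, and work modulo functions of $u$ alone.
\begin{enumerate}
\item If $b$ is $w$-spanning, then some combination equals $\psi(\hat c)+O(u)$ for $h'=u^{-1}h^b(c_u)$.
\item If $(b,b')$ is $w$-spanning, then some combination equals $O(u)$ for $h'=u^{-1}h^b(c_u)$, and equals $\psi(\hat c)+O(u)$ for $h'=u^{-1}h^{b'}(c_u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\psi$ is a monomial of weight $a\geq2$. Write $\psi=\sum\gamma_iH_i^b$ in case (1), and $(0,\psi)=\sum\gamma_i(H_i^b,H_i^{b'})$ in case (2). By \eqref{eq:taylor}, the combination $u^{1-a}\sum\gamma_i(h'_i-\pi_1(c)/M)$ works.
\end{proof}

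\begin{lemma}\label{lem:embed}
Given $k,w,\ell\geq1$, put $W(k,w,\ell)=(2k+w+2)\ell$. Consider the space of pairs $(\pi,A)$, where $\pi=(\pi_2,\dots,\pi_w)$ and $A$ is monic of degree $k$. Let $T$ be a subscheme of length at most $\ell$ supported on $\{\pi=0,\ A(0)\neq0\}$. Let $N>k$ and $c=R_\pi^N/A$. Then the polynomials of weight at most $W(k,w,\ell)$ in the power sums of $\hat c$ span $\cO(T)$.
\end{lemma}

For $w=1$ there is no $\pi$, and $c=t^N/A$.

\begin{proof}
Let $K=2k+w+2$. A subscheme of length at most $\ell$ of an affine space has its coordinate ring spanned by polynomials of degree less than $\ell$. So it suffices to show that $(\pi_2(\hat c),\dots,\pi_K(\hat c))$ is injective and immersive along $\{\pi=0,\ A(0)\ne0\}$. Write $\hat c(t)=c(t+\alpha)$.

For $\pi=0$ we have $\hat c'/\hat c=N/(t+\alpha)-(A'/A)(t+\alpha)$. This is a rational function with denominator of degree $k+1$, so it is determined by the first $K$ power sums. Its only pole with positive residue is $-\alpha$. Hence it determines $\alpha$ and $A$.

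Now suppose that a tangent vector kills the first $K$ power sums of $\hat c$. Then
\[
\delta\alpha\Big(\frac Nt-\frac{A'}A\Big)-\frac{\delta A}A-\sum_{a=2}^w\frac{\delta\pi_a}{a\,t^a}=O(t^{-K-1}).
\]
The left side has denominator $t^wA$, so it vanishes. Its polar part at $0$ gives $\delta\alpha=0$ and $\delta\pi=0$, and then $\delta A=0$.
\end{proof}

\begin{proposition}\label{prop:one}
For every $w$ there is $r_0(w)$ such that for $M>r\geq r_0(w)$ a general point of $Z_r^M$ is $w$-spanning.
\end{proposition}

\begin{proof}
We may assume $w\geq3$. Let $s=(s_2,\dots,s_w)$, and let $V$ be the space of $w$-jets of functions of $s$ at $0$, modulo constants. For $\zeta\in\C^*$ let $Y(\zeta,s)$ be the solution near $\zeta$ of
\[
Y\exp\Big(-\sum_a s_aY^{-a}\Big)=\zeta .
\]
At $s=0$ we have $dY=\sum\zeta^{1-a}ds_a$. For $A=\prod(t-\zeta_i)$ with simple non-zero roots, put $A^{(s)}=\prod(t-Y(\zeta_i,s))$.

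Call $(h_1,\dots,h_r,q_1,\dots,q_{r-1})\in\C^{2r-1}$ an \emph{admissible point of size $r$} if $A=A_r$ has simple non-zero roots and the map $h\mapsto A_r$, with $q$ fixed, is \'etale there. For such a point the equation $A_r=A^{(s)}$ defines functions $h_i(s)$.

\smallskip
\emph{Step 1: the functions $h_i(s)$ of all admissible points of size $w$ span $V$.}
Suppose that a functional $\lambda\neq0$ on $V$ kills them. Let $e\geq1$ be its order, and let $\sigma\neq0$ be its symbol, a form of degree $e$ on the cotangent space.

Let $A$ have degree $w$ and simple non-zero roots, and let $A(z)A'(z)\neq0$. Then $(z,-A(z))$ is an \'etale point of $Z_1(A)$. Glue it to an \'etale point of $Z_{w-2}^{w-1}$. This gives \'etale points of $Z_{w-1}(A)$, that is, admissible points of size $w$ with $A_w=A$. As $u\to0$, their function $h_1(s)$ tends to the solution $z(s)$ of $A^{(s)}(z(s))=A(z)$. Hence $\lambda(z(s))=0$.

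Assume now that $1$ is a non-degenerate critical point of $A$, and let $\gamma(s)$ be the corresponding critical value of $A^{(s)}$. For $z$ near $1$ the Morse lemma gives
\[
z(s)=\sum_{i\geq0}\Psi_i(s)\big(A(z)-\gamma(s)\big)^{i/2},\qquad\Psi_1(0)\neq0 .
\]
The coefficient of $(A(z)-\gamma(0))^{1/2-e}$ in $\lambda(z(s))$ is a non-zero multiple of $\sigma(d\gamma)$. Hence $\sigma(d\gamma)=0$.

Put $\nu_a=\sum_i\zeta_i^{-a}$. Since $\sum_i1/(1-\zeta_i)=0$, we have
\[
-\frac{d\gamma}\gamma=\sum_{a=2}^w\sum_i\frac{\zeta_i^{1-a}}{1-\zeta_i}\,ds_a=\sum_{a=2}^w(\nu_1+\dots+\nu_{a-1})\,ds_a .
\]
By Newton's identities, prescribing $\nu_1,\dots,\nu_{w-1}$ amounts to prescribing the coefficients of $t,\dots,t^{w-1}$ in $A/A(0)$. The condition $A'(1)=0$ then determines the coefficient of $t^w$. The remaining conditions on $A$ are open, and they hold for a suitably rescaled general polynomial. So the covectors $d\gamma/\gamma$ are dense. Thus $\sigma=0$, a contradiction.

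\smallskip
\emph{Step 2: for some admissible point the functions $h_i(s)$ span $V$.}
By Step 1 and continuity, there are finitely many admissible points of size $w$, with pairwise disjoint sets of roots, whose functions together span $V$. Concatenate them, putting $q_i=0$ at the junctions. The polynomial $A_r$ of the resulting point is the product of their polynomials. So this point is admissible and has the required property.

The property is Zariski open in $\C^{2r-1}$, and the map to $A_r$ is dominant. Polynomials with all roots on the unit circle are Zariski dense. We can therefore arrange that all $q_i\neq0$ and that the roots $\zeta_i^0$ of $A_r$ lie on the unit circle.

\smallskip
\emph{Step 3: conclusion.}
Put $q_r=1$ and $\pi_a=aMs_a$. For $\zeta_i\in\mu_M$, the system
\[
y_i=Y\big(\zeta_i\exp(M^{-1}\log v_i),s\big),\qquad i=1,\dots,r,
\]
is a local branch of the system $v_i=R^M_\pi(y_i)$. As $M\to\infty$ and $\zeta_i\to\zeta_i^0$, it converges to the non-degenerate system $A_r=A^{(s)}$. Hence for all large $M$ we get an \'etale point of $Z_r^M$ whose functions $h_i(s)$ span $V$. Since $V$ surjects onto $J_w/\C$, this point is $w$-spanning.

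Finally, if $x$ is $w$-spanning, then so is $x*_ub$ for small $u$, by Lemma \ref{lem:glue} applied to $E_\pi$. This gives the claim for all larger $r<M$.
\end{proof}

\section{Pairs of sheets}\label{sec:pairs}

In this section $\iota=2$ if $M-r$ is odd and $\iota=1$ otherwise, so that $\mu_\iota$ preserves the fibres of $Z_r^M$. Our goal is the following.

\begin{proposition}\label{prop:two}
For every $w$ there is $r_1(w)$ with the following property. Let $M>r\geq r_1(w)$ and let $q\in Q_r$ be general. Then every pair $(b,b')$ in the fibre of $Z_r^M$ over $q$ with $b'\notin\mu_\iota\cdot b$ is $w$-spanning.
\end{proposition}

We shall use monodromy to bring any pair into a position where Proposition \ref{prop:one} applies.

\subsection{Labels}

On $Z_r^M$ the function $-q_rA_{r-1}/A_r$ is the polar part of $t^M/A_r$. This polar part is $\sum_{a\geq0}\mathsf h_{M-r+1+a}\,t^{-a-1}$, where $\mathsf h_a$ is the complete symmetric function of the roots $y_1,\dots,y_r$. The Hankel determinant formula for the coefficients of a continued fraction \cite[Chapter XI]{Wa} gives
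\begin{equation}\label{eq:hankel}
q_r=-\Delta_1,\qquad q_{r-i}=\frac{\Delta_{i+1}\Delta_{i-1}}{\Delta_i^2},\qquad\Delta_i=\det(\mathsf h_{M-r+1+a+a'})_{0\leq a,a'<i}.
\end{equation}
By the Jacobi--Trudi formula, $\pm\Delta_i$ is the Schur function of the rectangle with $i$ rows of length $M-r+i$. So it equals $(y_{r-i+1}\cdots y_r)^{M-r+i}$ times a polynomial in the ratios $y_a/y_{a+1}$ with constant term $1$.

Consequently, where these ratios are small, we can multiply the $y_a$ by holomorphic functions of the ratios, with value $1$ at the origin, to obtain coordinates $\eta_a$ in which
\[
q_j=\pm\eta_j^{M-j+1}/\eta_{j+1}^{M-j-1}\quad(j<r),\qquad q_r=\pm\eta_r^{M-r+1}.
\]
Here we use that the matrix of exponents is invertible. For small $\delta$, the domain $\Omega=\{\eta\in(\C^*)^r:|\eta_a|<\delta|\eta_{a+1}|\}$ is a connected open set of \'etale points of $Z_r^M$. By \eqref{eq:res}, on $\Omega$ we have
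\begin{equation}\label{eq:cusp}
A_r(0)=\pm\eta_1\cdots\eta_r,\qquad\Theta=\pm\eta_1^{M-1}.
\end{equation}

For $|\theta|=1$, a \textsf{$\theta$-pair} is a pair $(b,b')$ of \'etale points with $q_j(b')=q_j(b)$ for $j<r$ and $q_r(b')=\theta q_r(b)$. The $\theta$-pairs form a variety which is \'etale over $Q_r$. By \eqref{eq:res}, the ratio $\Theta(b')/\Theta(b)$ is locally constant on it.

A \textsf{label} is a sequence $\zeta=(\zeta_1,\dots,\zeta_r)$ of complex numbers of modulus $1$ with
\begin{equation}\label{eq:label}
\zeta_j^{M-j+1}=\zeta_{j+1}^{M-j-1}\qquad(j<r).
\end{equation}
Its \textsf{twist} is $\theta=\zeta_r^{M-r+1}$. The pairs $(\eta,\zeta\eta)$ with $\eta\in\Omega$ lie in one connected component $[\zeta]$ of the variety of $\theta$-pairs. There are $M!/(M-r)!$ labels of twist $1$, and this is the degree of $Z_r^M$. Hence every component of the variety of $1$-pairs has a label.

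Split a label as $\zeta=(\zeta',\zeta'')$, with $\zeta'$ of length $j$. Then $\zeta'$ and $\zeta''$ are labels for $Z_j^M$ and $Z_{r-j}^{M-j}$. By \eqref{eq:cusp} and \eqref{eq:label}, the twist of $\zeta'$ equals the value of $\Theta(b')/\Theta(b)$ on $[\zeta'']$. We claim that for small $u$
\begin{equation}\label{eq:concat}
(x,x')\in[\zeta'],\quad(b,b')\in[\zeta'']\quad\Longrightarrow\quad(x*_ub,\ x'*_ub')\in[\zeta].
\end{equation}
Indeed, the glued pair is a $\theta$-pair by Lemma \ref{lem:glue}(2). Its component does not change when $(x,x')$ and $(b,b')$ move along paths. When they lie deep in their domains $\Omega$, the component is $[\zeta]$, by the description of the roots of $x*_ub$. In particular, $[\zeta]$ depends only on $[\zeta']$ and $[\zeta'']$.

\subsection{Moves}

\begin{lemma}\label{lem:move}
Suppose that $\zeta_i\zeta_{i+1}\neq1$, and let $\chi\in\mu_{M-i}$. Then replacing $(\zeta_i,\zeta_{i+1})$ by $(\zeta_i\chi^{-1},\zeta_{i+1}\chi)$ does not change $[\zeta]$.
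\end{lemma}

We call this replacement the \textsf{move at $i$ by $\chi$}.

\begin{proof}
By \eqref{eq:concat} it suffices to treat a label $(\zeta_1,\zeta_2)$ for $Z_2^m$, where $m=M-i+1\geq3$ and $\chi\in\mu_{m-1}$. The move preserves $\theta=\zeta_2^{m-1}$ and $\omega=\zeta_1\zeta_2\neq1$. By \eqref{eq:label} we have $\omega^m=\theta^2$.

Write $A_2=t^2-a\sqrt e\,t+e$. Then \eqref{eq:hankel} gives
\[
q_2=-(\sqrt e)^{m-1}U(a),\qquad q_1=-e^m/q_2^2,
\]
where $U(2\cos\phi)=\sin m\phi/\sin\phi$. Consider the $\theta$-pairs with $e'=\omega e$. They are the image of a Zariski open subset of $\C^*\times C$, where $C$ is the plane curve
\[
U(a')=\varrho\,U(a),\qquad\varrho=\theta(\sqrt\omega)^{1-m}.
\]
We have $\varrho^2=\omega$, so $\varrho$ is not real. The roots of $U$ are real and simple, so its critical values are real and non-zero. Hence $C$ is smooth. It also meets the line at infinity transversally, so it is irreducible. Thus the $\theta$-pairs with $e'=\omega e$ form a connected set. By \eqref{eq:cusp}, this set contains the pairs $(\eta,\zeta\eta)$ for both labels.
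\end{proof}

\begin{lemma}\label{lem:sweep}
Let $r\geq3$. Every component of the variety of $1$-pairs, other than those on which $b'\in\mu_\iota\cdot b$, has a label $(\zeta_1,\zeta_2,1,\dots,1)$ with $(\zeta_1,\zeta_2)\neq(1,1)$.
\end{lemma}

\begin{proof}
Take a label of the component. It is not $(1,\dots,1)$, so there is a largest $j$ with $\zeta_j\neq1$. Then $\zeta_j^{M-j+1}=1$. Assuming $j\geq3$, we show how to decrease $j$.

Suppose first that $\zeta_i\zeta_{i+1}\neq1$ for some $i<j$, and take the largest such $i$. If $i<j-1$, a non-trivial move at $i$ makes $\zeta_{i+1}\zeta_{i+2}\neq1$. Repeating this, we reach $i=j-1$. Then the move at $j-1$ by $\zeta_j^{-1}$ decreases $j$.

Suppose next that $\zeta_i\zeta_{i+1}=1$ for all $i<j$. Then \eqref{eq:label} at $j-2$ gives $\zeta_j^{M-j+3}=1$. Hence $\zeta_1=\dots=\zeta_j=-1$ and $M-j+1$ is even. If $j=r$, then $\iota=2$ and $b'=(-1)\cdot b$, which is excluded. So $j<r$ and $M-j\geq3$.

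Choose $\chi\in\mu_{M-j}\setminus\{1\}$ and $\chi'\in\mu_{M-j+1}\setminus\{\pm1\}$. The moves at $j$, $j-1$, $j$ by $\chi$, $\chi'$, $\chi^{-1}$ change $(\zeta_{j-1},\zeta_j,\zeta_{j+1})$ as follows:
\[
(-1,-1,1)\mapsto(-1,-\chi^{-1},\chi)\mapsto(-\chi'^{-1},-\chi^{-1}\chi',\chi)\mapsto(-\chi'^{-1},-\chi',1).
\]
Now $\zeta_{j-2}\zeta_{j-1}\neq1$, and we are in the first case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Put $w'=W(2,w,2\dim J_w)$ and $r_1(w)=2+\max(r_0(w'),w')$. It suffices to find one $w$-spanning pair in each component considered in Lemma \ref{lem:sweep}.

By that lemma and \eqref{eq:concat}, the component contains pairs $(x*_ub,x'*_ub)$, where $x\neq x'$ are \'etale points of one fibre of $Z_2^M$. The point $b$ can be any \'etale point of $Z_{r-2}^{M-2}$, since $[1,\dots,1]$ is the diagonal. We choose $b$ to be $w'$-spanning.

Apply Lemma \ref{lem:glue} to $E=E_\pi$. For $u=0$, the deformations of $x$ and $x'$ embed two copies of $\Spec J_w$ into the space of pairs $(\pi,A_2)$. They are disjoint by Lemma \ref{lem:Z}. On them $cA_2=E_\pi+\tilde q_2A_1$, so $c$ and $R^M_\pi/A_2$ have the same power sums up to weight $M-2\geq w'$. By Lemma \ref{lem:embed}, the functions $\psi(\hat c)$ of weight at most $w'$ span $J_w\times J_w$.

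For all $u$ we have $\pi_1(c)=-h_1-h_2$. So Lemma \ref{lem:transfer}(1) shows that $1,h_1,\dots,h_r$ span $J_w\times J_w$ for small $u\neq0$. Hence the pair $(x*_ub,x'*_ub)$ is $w$-spanning.
\end{proof}

\section{Type $\mathrm A$}\label{sec:A}

Throughout this section $f$ is a singularity with Milnor number $\mu$.

\subsection{Creating a point of given type}

We first work with equivariant parameters.

\begin{proposition}\label{prop:equivariant}
There are an integer $n$ and a monic polynomial $E$ with $\deg E>n+1$, whose roots are simple and lie on the unit circle, such that $Z_n(E)$ has a versal point of type $f$.
\end{proposition}

\begin{proof}
Let $f$ have $m$ variables. It is $D$-determined for $D=\mu+1$. Let $k=\binom{m+D-1}{D}$, let $\gm$ be the maximal ideal of $\C\{x_1,\dots,x_k\}$, and put $J=\gm^2/\gm^{D+1}$.

\smallskip
\emph{Step 1: a general element of $J$ has the form $\tilde f+\sum_i\varphi_i(x_i)$ with $\tilde f$ of type $f$.}
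Choose general linear coordinates $(s,s')\in\C^m\times\C^{k-m}$, and put $\tilde f_0=f(s)+\sum s_i'^2$. The tangent space to the right equivalence orbit of $\tilde f_0$ in $J$ contains $\gm\cdot(s')$. Modulo $s'$, the $x_i$ are $k$ general linear forms in $s$. So their $a$-th powers span the forms of degree $a$ for each $a\leq D$. Hence the map $(\tilde f,\varphi)\mapsto\tilde f+\sum\varphi_i(x_i)$, with $\tilde f$ in the orbit, is a submersion at $(\tilde f_0,0)$. It is therefore dominant.

\smallskip
\emph{Step 2: a generating family.}
Let $n>k$ and $\deg E>n$. Let $\cN_E$ be the scheme of tuples $(h,q,x_1,\dots,x_k)$ such that $A_n$ has simple roots, the $x_i$ are $k$ of these roots, and the other roots $y$ satisfy $-q_nA_{n-1}(y)=E(y)$. Call a point of $\cN_E$ \emph{regular} if
\begin{enumerate}
\item[(a)] the map $\cN_E\to\{(x,q)\}$ is \'etale at this point, and
\item[(b)] for fixed $q$, the functions $1,h_1,\dots,h_n$ span all $D$-jets in $x$.
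\end{enumerate}
These conditions are Zariski open.

Consider a regular point with $q\in Q_n$, and write $v_i=-q_nA_{n-1}(x_i)$. By \eqref{eq:darboux} the form
\[
\sum_{i\leq k}\log v_i\,dx_i+\sum_jp_j\,d\log q_j
\]
is closed on $\cN_E$. Let $S_E(x,q)$ be a local primitive. If the point lies over $Z_n(E)$, then
\begin{equation}\label{eq:gen}
S_E(x,q)-\sum_{i\leq k}\int^{x_i}\log E(t)\,dt,
\end{equation}
with matching branches of the logarithms, is a generating family of $Z_n(E)$. If it has type $f$, then the point is versal. This follows from (b), because the Jacobian ideal contains the $\mu$-th power of the maximal ideal.

\smallskip
\emph{Step 3: regular points exist for some $E=t^N$.}
Let $w=W(k,1,\dim\C\{x\}/\gm^{D+1})$. By Proposition \ref{prop:one} there is a $w$-spanning point $b$ of some $Z_r^M$ whose polynomial $B_r$ has simple roots. Put $n=k+r$ and $N=k+M$.

For the moment allow $q_1=\dots=q_k=0$, and let $h_i=x_i$ for $i\leq k$ be distinct and non-zero. Then $A_n=A_kB_r$ and $A_{n-1}=A_kB_{r-1}$. The equations of $\cN_{t^N}$ become
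\[
c+q_nB_{r-1}\equiv0\pmod{B_r},\qquad c=t^N/A_k .
\]
For small $u\neq0$ they have the non-degenerate solution $(h',q')=u^{-1}\cdot(h^b(c_u),q(b))$. This gives (a). Since $\pi_1(c)=-h_1-\dots-h_k$, Lemmas \ref{lem:transfer}(1) and \ref{lem:embed} give (b). Perturbing $q$, we obtain regular points with $q\in Q_n$.

\smallskip
\emph{Step 4: choice of $E$.}
To a regular point of $\cN_{t^N}$ with $q\in Q_n$ attach the terms of orders $2,\dots,D$ of the Taylor series of $S_{t^N}(\cdot,q)$ at $x$. This is an algebraic map to $J$, because these terms are derivatives of the $\log v_i$. It is a submersion by (b), because $q_j\partial S/\partial q_j=p_j$. So its image meets the dense open set of Step 1. Fix a point whose image is $\tilde f+\sum\varphi_i$.

By Hermite interpolation, choose a monic $E$ of degree $n(D+1)$ with the following $D$-jets at the roots of $A_n$. At $x_i$ take the jet of $v_i\exp\varphi_i'(t-x_i)$, and at the other roots take the jet of $t^N$. The equations of $\cN_E$ and $\cN_{t^N}$ then have the same $D$-jets at our point. So the point is regular for $\cN_E$, it lies over $Z_n(E)$, and for fixed $q$ the $D$-jet of \eqref{eq:gen} is $\tilde f$ up to a constant.

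\smallskip
\emph{Step 5: moving the roots of $E$.}
Consider the monic $E$ of degree $n(D+1)$ for which $\cN_E$ has a regular point lying over a point of type $f$ of $Z_n(E)$. This set is constructible, since the type is $f$ exactly when the $D$-jet of \eqref{eq:gen} lies in the orbit of $\tilde f_0$. It is non-empty by Step 4, and open in the classical topology by Lemma \ref{lem:versal}(1). Hence it contains a non-empty Zariski open set. In particular it contains a polynomial with simple roots on the unit circle.
\end{proof}

We now remove the equivariant parameters.

\begin{proposition}\label{prop:exist}
There are $k$ and $N_0$ such that $Z_k^N$ has a versal point of type $f$ for all $N\geq N_0$.
\end{proposition}

\begin{proof}
Let $E=\prod_{i=1}^k(t-\zeta_i^0)$ be as in Proposition \ref{prop:equivariant}. By gluing, $Z_{k-1}(E)$ has a versal point of type $f$. Writing $d=t-h_k$, we identify $Z_{k-1}(E)$ with the subvariety $\{A_k=E,\ q_k=1\}$ of $T^*Q_k$. Near our point, deform it to
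\[
y_i=\zeta_i\exp(\varepsilon\log v_i)\quad(i=1,\dots,k),\qquad q_k=1,
\]
with $(\varepsilon,\zeta)$ close to $(0,\zeta^0)$. By \eqref{eq:darboux} this gives a holomorphic family of Lagrangian submanifolds of $T^*Q_{k-1}$. By Lemma \ref{lem:versal}(1), each of them has a versal point of type $f$.

For all large $N$ we can take $\varepsilon=1/N$ and $\zeta_i\in\mu_N$. The equations are then a local branch of $v_i=y_i^N$. So they define an open subset of the slice $q_k=1$ of $Z_k^N$.
\end{proof}

\subsection{Removing the other fat points}

\begin{proposition}\label{prop:exact}
There is $n_0$ such that for all $N>n\geq n_0$ the variety $Z_n^N$ has a versal point $z$ of type $f$ with the following properties. The orbit $\mu_\iota\cdot z$ has $\iota$ elements, and all other points in the fibre of $z$ are \'etale.
\end{proposition}

\begin{proof}
Take $k$ and $N_0$ from Proposition \ref{prop:exist}. Put
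\[
w=W(k,1,\mu+2),\qquad n_0=k+\max(N_0,w,r_0(w),r_1(w)).
\]
Let $r=n-k$ and $M=N-k$, and let $z_0\in Z_k^N$ be versal of type $f$.

Fix a general fibre of $Z_r^M$ and a point $b$ in it. Then the fibre is reduced, $h(b)\neq0$, the point $b$ is $w$-spanning, and Proposition \ref{prop:two} applies. By Lemmas \ref{lem:versal}(1) and \ref{lem:glue}, there are versal points $z_u\in L_u^b$ of type $f$ tending to $z_0$. For $u\neq0$ we view them in $Z_n^N$. Their $\mu_\iota$-orbits are free for small $u$, since $h(b)\neq0$.

\smallskip
\emph{Claim.} For small $u\neq0$ there is no triple $(z',\xi,\lambda)$ of the following kind: $z'\notin\mu_\iota\cdot z_u$ is a point in the fibre of $z_u$, the vector $\xi\neq0$ is tangent to this fibre at $z'$, and $\lambda\in\cO_{z_u}^\vee$ satisfies
\begin{equation}\label{eq:relation}
\lambda(1)=0,\qquad\lambda(h_i)=\xi(h_i)\quad(i=1,\dots,n).
\end{equation}

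Suppose that such triples exist for a sequence $u\to0$. By Lemma \ref{lem:glue}(3), after passing to a subsequence, $z'$ lies in $L_u^{b'}$ for a fixed $b'$ and tends to a point $z_0'\in Z_k^N$. If $\iota=2$ and $b'=(-1)\cdot b$, replace $z'$ by $(-1)\cdot z'$ and $\xi$ by minus its image. This preserves \eqref{eq:relation}. So either $b'=b$, or the pair $(b,b')$ is $w$-spanning.

On the fibres of $L_u^{b'}$ all coordinates are functions of $h_1,\dots,h_k$. We can therefore normalise $(\xi(h_1),\dots,\xi(h_k))$ to have norm $1$. After passing to a subsequence, $\xi$ tends to a non-zero vector $\xi_0$ tangent to the fibre of $Z_k^N$ at $z_0'$.

The algebras $\cO_{z_u}$ form a flat family of length $\mu$, including $u=0$, and they are spanned by $1,h_1,\dots,h_k$. Hence by \eqref{eq:relation} the functional $\lambda$ tends to some $\lambda_0\in\cO_{z_0}^\vee$ with $\lambda_0(1)=0$.

For all $u$ we have $\pi_1(c)=-h_1-\dots-h_k$. So $\lambda$ and $\xi$ agree on the combinations of Lemma \ref{lem:transfer}. For $u=0$ we have $cA_k=t^N+\tilde q_kA_{k-1}$, so $c$ and $t^N/A_k$ have the same power sums up to weight $M\geq w$. By Lemmas \ref{lem:Z} and \ref{lem:embed}, the functions $\psi(\hat c)$ of weight at most $w$ therefore span the coordinate ring of every subscheme of $Z_k^N$ of length at most $\mu+2$. Let $T$ be the subscheme of length $2$ defined by $\xi_0$.

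If $b'\neq b$, then Lemma \ref{lem:transfer}(2) gives in the limit $\xi_0(\psi(\hat c))=0$ for all such $\psi$. This is impossible, since these functions span $\cO(T)$.

If $b'=b$, then $z_0'\neq z_0$. Indeed, $z_u$ has multiplicity $\mu$, so no other point in its fibre of $L_u^b$ tends to $z_0$. Lemma \ref{lem:transfer}(1) gives in the limit $\lambda_0(\psi(\hat c))=\xi_0(\psi(\hat c))$ for all such $\psi$. This is impossible, since these functions span $\cO_{z_0}\times\cO(T)$. The claim is proved.

\smallskip
Fix a small $u\neq0$, and let $\Sigma\subset Q_n$ be the germ attached to $z_u$ by Lemma \ref{lem:versal}(2). Let $z'\notin\mu_\iota\cdot z_u$ be in the fibre of $z_u$. As $Z_n^N$ is Lagrangian, the annihilator of the image of $T_{z'}Z_n^N$ in $TQ_n$ consists of the covectors $\sum\xi(p_j)\,d\log q_j$, with $\xi$ tangent to the fibre. By the claim, this annihilator meets the conormal space of $\Sigma$ only in $0$. So the projection is transversal to $\Sigma$ at $z'$.

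Thus the preimage of $\Sigma$ is smooth near every such $z'$, and it is finite over $\Sigma$. By Sard's theorem, over a general point of $\Sigma$ the fibre is reduced near all these $z'$. Near $\mu_\iota\cdot z_u$ it consists of one orbit of versal points of type $f$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:classification}]
Apply Proposition \ref{prop:exact} to the singularity $g$ of Lemma \ref{lem:multi}. Pass to a sufficiently close fibre as in that lemma, and then act by $\kappa^{-1}$ as in \eqref{eq:action}. We obtain a fibre of $Z_n^N$ consisting of \'etale points, of points of types $f_1,\dots,f_l$, and, if $\iota=2$, of points of types $-f_1,\dots,-f_l$. This proves Theorem \ref{thm:main}. Taking $N-n$ even gives the implication (2)$\Rightarrow$(1) of Theorem \ref{thm:classification}.
\end{proof}

\section{Types $\mathrm B_n$, $\mathrm C_n$, $\mathrm D_n$}\label{sec:BCD}

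\begin{proof}[Proof of Theorem \ref{thm:types}]
Type $\mathrm A$ is the case $N=n+1$ of Theorem \ref{thm:main}. So let $\rG$ be of type $\mathrm B_n$, $\mathrm C_n$ or $\mathrm D_n$ with $n$ large. By Proposition \ref{prop:exact}, $Z_{n-1}^n=\{A_n=t^n\}$ has a versal point $z$ of type $g$, where $g$ is given by Lemma \ref{lem:multi}. By Lemmas \ref{lem:versal}(1) and \ref{lem:multi}, it suffices to show that slices of the quantum spectrum of $\rG/\rB$ form a holomorphic deformation of $Z_{n-1}^n$ near $z$.

By Kim's theorem \cite{Ki}, after rescaling the $q_i$, this spectrum is cut out by the invariant polynomials of the Toda matrix of the Langlands dual Lie algebra. It is Lagrangian by \cite{GK}. Write $\bar A(t)=(-1)^{\deg A}A(-t)$. Expanding the characteristic polynomial in the standard representation gives the equations
\begin{align*}
\mathfrak{sp}_{2n}:&\quad A_n\bar A_n-q_nA_{n-1}\bar A_{n-1}=t^{2n},\\
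\mathfrak{so}_{2n+1}:&\quad tA_n\bar A_n-q_n(A_{n-1}\bar A_n+A_n\bar A_{n-1})=t^{2n+1},\\
\mathfrak{so}_{2n}:&\quad A_n\bar A_n-q_nC+q_n^2A_{n-2}\bar A_{n-2}=t^{2n}.
\end{align*}
In the last case the equation for the constant term is replaced by the vanishing of the Pfaffian $A_n(0)+q_nA_{n-2}(0)$, and
\[
C=(t-h_n)A_{n-2}\bar A_{n-1}+(t+h_n)A_{n-1}\bar A_{n-2}+2q_{n-1}A_{n-2}\bar A_{n-2}.
\]
By \eqref{eq:rec} we have $q_{n-1}C\equiv4t^2A_{n-1}\bar A_{n-1}$ modulo $(A_n,\bar A_n)$.

Introduce a monic polynomial $a$ of degree $n$ by the equation $A_n(t)=\varepsilon^na(t/\varepsilon)$. Put $q_n=\varepsilon^{2n}$, $\varepsilon^{n+1}$ or $\varepsilon^{2n-2}$ in the three cases. Replace $t$ by $\varepsilon t$ in the displayed equations and divide by $\varepsilon^{2n}$, $\varepsilon^{2n+1}$ or $\varepsilon^{2n}$; divide the Pfaffian by $\varepsilon^n$. The resulting $n$ equations for $a$ are holomorphic at $\varepsilon=0$. There they become
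\[
a_*\bar a_*=t^{2\deg a_*}+\gamma,\qquad\text{where}\quad a_*=a,\quad a_*=ta-A_{n-1}(0),\quad a_*=a/t
\]
respectively, together with $a(0)=0$ in the last case. Here $\gamma$ is a non-zero multiple of $A_{n-1}(0)^2$, so $\gamma\neq0$ near $z$.

We get a solution by choosing one root of the right side from each pair of opposite roots. In the second case, changing one choice if necessary gives the required sign of $a_*(0)$. The solution is non-degenerate, as $a_*$ and $\bar a_*$ are coprime. Thus $a$ is a holomorphic function of $(h,q_1,\dots,q_{n-1},\varepsilon)$.

The equation $A_n=\varepsilon^na(t/\varepsilon)$ is now a holomorphic deformation of $A_n=t^n$. For $\varepsilon\neq0$ it defines an open subset of a slice $q_n=\mathrm{const}$ of the spectrum. For $\varepsilon=0$ we have $\sum h_i=0$, so the first $n-1$ Schubert divisors of $\rG/\rB$ restrict to $p_1,\dots,p_{n-1}$. This is the required family.
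\end{proof}

\section{Big quantum cohomology and unfoldings}\label{sec:F}

We argue as in \cite[Section 8]{PS}. Since we know the types of the points, and not only their local rings, we do not need the singularities to be quasi-homogeneous.

\begin{proof}[Proof of Theorem \ref{thm:F}]
Let $X=\Fl(1,\dots,n;N)$, and let $q$ be the point constructed in the proof of Theorem \ref{thm:main}. The big quantum product converges near the large radius limit by \cite[Theorem 1.2]{LLYZ}. By homogeneity it converges near $q$. So it defines an $F$-manifold germ $\mathcal M$, which contains the germ $(Q_n,q)$ as a submanifold.

The spectral cover $L\subset T^*\mathcal M$ is finite and flat over $\mathcal M$. Its restriction to $Q_n$ is the smooth variety $Z_n^N$, so $L$ is smooth. In particular, $\mathcal M$ is generically semisimple and $L$ is Lagrangian.

By \cite[Theorem 2.11]{He}, $\mathcal M$ is a product of irreducible germs, one for each point $z$ of $L$ over $q$. By \cite[Theorem 5.6]{He}, the factor at $z$ is $\mathcal M_{g_z}$ for some singularity $g_z$. The semiuniversal unfolding of $g_z$, pulled back to $\mathcal M$, is a generating family of $L$ at $z$. Its restriction to $Q_n$ is a generating family of $Z_n^N$, so $g_z$ is the type of $z$. By the choice of $q$, these types are $f_1,\dots,f_l$ and $m$ copies of $\mathrm A_1$.
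\end{proof}

\end{document}
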